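# A short proof of Li's theorem on the last three $T$-degrees of triply graded link homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cailan Li computed the reduced triply graded homology of positive braids in the three highest homological degrees, and of negative braids in the three lowest. We prove this theorem directly from the definition, using only Koszul complexes and the acyclicity of a simplex. The same argument covers every number of strands and every Hochschild degree. It gives a closed formula for the module structure, including for composite and split closures.

## 1. Introduction

### 1.1 Definitions

We follow the conventions of [Li]. Let $\Bbbk$ be a field whose characteristic does not divide the number of strands $n$, for example any field of characteristic zero. This hypothesis is necessary (see §6).

Let $(a_{ij})$ be the Cartan matrix of type $A_{n-1}$. Put $R=\Bbbk[\alpha_1,\dots,\alpha_{n-1}]$, with $Q$-degree $\deg\alpha_i=2$ and with $s_i\alpha_j=\alpha_j-a_{ij}\alpha_i$. Since $\det(a_{ij})=n$, the linear forms have a basis $\varpi_1,\dots,\varpi_{n-1}$ with $s_i\varpi_j=\varpi_j-\delta_{ij}\alpha_i$. The shift $(1)$ lowers $Q$-degrees by one.

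Let $B_i=R\otimes_{R^{s_i}}R(1)$ and
$$F_{\sigma_i}=[\,B_i\to R(1)\,],\qquad F_{\sigma_i^{-1}}=[\,R(-1)\to B_i\,],$$
with $B_i$ in cohomological degree $T=0$. The first map is multiplication. The second sends $1$ to $\varpi_i\otimes1-1\otimes s_i\varpi_i$, which equals $\frac12(\alpha_i\otimes1+1\otimes\alpha_i)$ when $2\neq0$. The Rouquier complex $F_\beta$ of a braid word is the tensor product over $R$ of the complexes of its letters.

Apply $\mathrm{HH}^A=\mathrm{Ext}^A_{R\otimes R}(R,-)$ termwise and put
$$\mathcal H^T(\beta)=\bigoplus_A H^T\big(\mathrm{HH}^A(F_\beta)\big).$$
This $(A,Q)$-graded $R$-module is the degree $T$ part of $\overline{\mathrm{HHH}}(\beta)$. We write $\mathsf A^aX$ for a module $X$ placed in degree $A=a$.

### 1.2 The theorem

Let $\beta=\sigma_{c(1)}\cdots\sigma_{c(\ell)}$ be any positive word, and let $\beta^\vee=\sigma_{c(1)}^{-1}\cdots\sigma_{c(\ell)}^{-1}$ be its mirror. Call $c(p)$ the *colour* of the position $p$. Let $I$ be the set of colours that occur, and put
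$$r=|I|,\qquad R_I=\Bbbk[\alpha_i:i\in I],\qquad E=\bigotimes_{u\notin I}\big(\Bbbk[\alpha_u]\oplus\mathsf A\,\Bbbk[\alpha_u](2)\big).$$
If every generator occurs in $\beta$, then $r=n-1$, $R_I=R$ and $E=\Bbbk$.

Two distinct colours $s,t$ are *linked* if $a_{st}\ne0$ and the sequence of colours contains $s,t,s,t$ or $t,s,t,s$ as a subsequence, not necessarily consecutive. Form the graph whose vertices are the colours occurring at least twice and whose edges are the linked pairs. Its connected components are the *blocks* of $\beta$.

To each block $b$ attach an $R_I$-module $M_b$, generated in degree $0$:

* If $b=\{s\}$ and $s$ occurs exactly twice, call $b$ a *Hopf block* and put
$$M_b=R_I/(\alpha_t+\epsilon_t\alpha_s: t\in I\setminus\{s\}).$$
Here $\epsilon_t=-a_{st}$ if $t$ occurs between the two occurrences of $s$, and $\epsilon_t=0$ otherwise.
* For every other block, put $M_b=\Bbbk$.

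Let $M=\bigoplus_bM_b$.

**Theorem.** *There are isomorphisms of bigraded $R$-modules as follows.*

**(a)** *For every positive word $\beta$ of length $\ell$,*
$$\mathcal H^{\ell}(\beta)=\Bbbk(\ell)\otimes_\Bbbk E,\qquad \mathcal H^{\ell-1}(\beta)=0,\qquad \mathcal H^{\ell-2}(\beta)=\big(M(\ell-4)\oplus\mathsf A\,M(\ell)\big)\otimes_\Bbbk E.$$

**(b)** *For $j=0,1,2$,*
$$\mathcal H^{-\ell+j}(\beta^\vee)=\begin{cases}\mathsf A^r\,\Bbbk(4r-\ell)\otimes_\Bbbk E&\text{if }j=r,\\ \big(R_I\oplus\mathsf A\,R_I(4)\big)\otimes_\Bbbk E&\text{if }j=2\text{ and }\beta=\sigma_s^2\text{ for some }s,\\ 0&\text{otherwise.}\end{cases}$$

For example, on three strands:

| $\beta$ | $\sigma_1\sigma_2\sigma_1\sigma_2$ | $\sigma_1^3\sigma_2^3$ | $\sigma_1^2\sigma_2$ | $\sigma_1\sigma_2\sigma_1$ |
|---|---|---|---|---|
| $M$ | $\Bbbk$ | $\Bbbk\oplus\Bbbk$ | $R/(\alpha_2)$ | $R/(\alpha_1+\alpha_2)$ |

### 1.3 Previous results and what is new

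The theorem is an explicit form of the Main Theorem of [Li]. When every generator occurs, it specializes to the statements there as follows.

* The first two formulas of (a) are Li's Theorem 1.
* If $n\ge3$ and all adjacent colours are linked, then $M=\Bbbk$. The third formula is then Li's Theorems 3 and 4.1.
* Part (b) contains Li's Theorems 2, 4 and 4.2. The three lowest degrees vanish for $n\ge4$, and for $n=3$ only $\mathsf A^2\Bbbk(8-\ell)$ survives.

Li's proof takes bases of Hochschild cohomology from the two-colour Ext Soergel calculus [Li22] and inserts them into Maltoni's reduced Rouquier complexes [Mal]. It uses Koszul complexes for the top two degrees. For the third degree it computes with matrices of size up to $8\times20$ on three strands, and then passes to $n$ strands by a case analysis. Negative braids are treated with the duality theorem of [GHMN]. The remaining words are reduced to connected sums, using [BM] and Rasmussen's formula [Ras], which is quoted there for graded vector spaces.

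Two later papers recover parts of the result. Borodzik and Manikandan [BoM, Theorem 1.2] treat the top two degrees for non-split positive braids by reducing to the unknot. Hlavinka [Hl] computes the whole line $A=0$, $Q=-T$ for positive braids, using Chow groups of braid varieties. I know of no other proof of the full theorem. Related results are due to Ito [Ito] for the HOMFLY polynomial and to Cheng [Ch] for Khovanov homology. Our blocks correspond to the components of Cheng's interlacement graph, which count prime factors [Ch, §2.1].

The main contribution here is the proof, which uses none of these results. It needs no diagrammatics, no topology, and no invariance under braid or Markov moves. It also yields the closed formula for the $R$-module $M$ of an arbitrary word.

The idea is to map each vertex of the cube of resolutions to $\mathrm{HH}(R)$. In the relevant degrees the image is a free resolution of $\Bbbk$, and the kernel begins two steps below the top. This gives the top two degrees. For the third it gives a presentation, with generators from pairs of crossings and relations from triples and quadruples.

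Several ingredients are familiar. The presentation (2) below is the equivariant form of the one in [BS]. The Koszul model and changes of basis in it come from [Kho, KR, Ras]. Exterior algebra descriptions like Lemma 1 appear in [WW]. The class $\zeta$ comes from the invariant quadratic form; compare the tautological classes of [GHM]. As in [Li], we obtain (b) by dualizing, and we prove the easy case of the duality of [GHMN] that we need.

## 2. The complex in coordinates

### Bimodules

Identify $R$ with $R\otimes1\subset R\otimes_{R^{s_i}}R$, and put $y=\varpi_i\otimes1-1\otimes\varpi_i$. The ring $R$ is free over $R^{s_i}$ on $1,\varpi_i$, and $\varpi_i$ is a root of $(X-\varpi_i)(X-s_i\varpi_i)\in R^{s_i}[X]$. Hence
$$R\otimes_{R^{s_i}}R=R[y]/\big(y(\alpha_i-y)\big).\tag{1}$$
On the right, $\varpi_j$ acts as $\varpi_j-\delta_{ij}y$ and $\alpha_j$ acts as $\alpha_j-a_{ij}y$. The differential of $F_{\sigma_i}$ is $y\mapsto0$. That of $F_{\sigma_i^{-1}}$ is $1\mapsto\alpha_i-y$.

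For $S\subseteq\{1,\dots,\ell\}$, let $B_S$ be the tensor product of the bimodules (1) for the positions in $S$, taken in order. Iterating (1) gives
$$B_S=R[y_p:p\in S]/(f_p:p\in S),\tag{2}$$
where
$$f_p=y_p(L_p-y_p),\qquad L_p=\alpha_{c(p)}-\sum_{m\in S,\ m<p}a_{c(m)c(p)}\,y_m.$$
The left and right actions of $\varpi_i$ on $B_S$ differ by
$$Y_i=\sum_{p\in S,\ c(p)=i}y_p.$$

The term of $F_\beta$ in degree $\ell-j$ is $\bigoplus_{|S|=j}B_S(\ell)$. Let $\partial_m:B_S\to B_{S\setminus m}$ be the ring map $y_m\mapsto0$. After rescaling the summands by signs, the differential on the summand $S=\{p_1<\dots<p_j\}$ is
$$d=\partial_{p_1}-\partial_{p_2}+\partial_{p_3}-\cdots.$$

### The mirror

Write $X^*$ for the dual of a bimodule $X$ as a left $R$-module. It is again a bimodule.

On the ring (1), define $\tau(a+by)=-b$ for $a,b\in R$. The pairing $(v,w)\mapsto\tau(vw)$ is perfect, and $v\mapsto\tau((\alpha_i-y)v)$ is the map $y\mapsto0$. Therefore $F_{\sigma_i}^*\cong F_{\sigma_i^{-1}}$.

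For bimodules $X,X'$ that are free of finite rank on the left, there is a natural isomorphism $X^*\otimes_RX'^*\cong(X\otimes_RX')^*$. It sends $\phi\otimes\psi$ to the functional $v\otimes w\mapsto\phi(v\,\psi(w))$. Thus
$$F_{\beta^\vee}\cong F_\beta^*.\tag{3}$$

### Hochschild cohomology

By the Koszul resolution of $R$, the Hochschild cohomology of $X=B_S$ or $B_S^*$ is the homology of $X\otimes\Lambda[\theta_1,\dots,\theta_{n-1}]$ with differential $\delta\theta_i=Y_i$. If $\omega$ is a monomial omitting exactly $a$ of the $\theta_i$, then $v\,\omega$ has bidegree $(A,Q)=(a,\deg v-2a)$.

The relations in (2) involve only the $\alpha_i$ with $i\in I$, and $Y_u=0$ for $u\notin I$. So the variables $\alpha_u,\theta_u$ with $u\notin I$ split off as the tensor factor $E$, for $\beta$ and, by (3), for $\beta^\vee$.

**From now on we drop $E$, write $R$ for $R_I$, and let all colours range over $I$.** Put
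$$K_S=\big(B_S\otimes\Lambda[\theta_i:i\in I],\ \delta\big),\qquad C_S=H(K_S),\qquad C_j=\bigoplus_{|S|=j}C_S.$$
Each $C_S$ is an $R$-algebra, each $\partial_m$ induces an algebra map, and
$$\mathcal H^{\ell-j}(\beta)=H_j(C,d)(\ell).$$
Let $\Theta=\prod_{i\in I}\theta_i$, which has bidegree $(0,0)$.

Since $(a_{ij})$ is symmetric with $a_{ii}=2$, summing the relations gives the polynomial identity
$$\sum_{p\in S}f_p=\sum_iY_i\Big(\alpha_i-Y_i-\sum_{j<i}a_{ij}Y_j\Big).\tag{4}$$
Consequently
$$\zeta=\sum_i\Big(\alpha_i-Y_i-\sum_{j<i}a_{ij}Y_j\Big)\theta_i$$
is a cycle in every $K_S$, and $\partial_m\zeta=\zeta$ for all $m\in S$. Multiplication by $\zeta$ has bidegree $(-1,4)$.

## 3. Two lemmas

Call $S$ *tame* if at most one colour is repeated in $S$. Every set with at most three elements is tame.

**Lemma 1.** *Suppose that the colour $s$ occurs in $S$ and that no other colour is repeated in $S$. For $t\ne s$ put*
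$$\eta_t=\begin{cases}(L_m-y_m)\,\theta_t&\text{if }t=c(m)\text{ with }m\in S,\\ \theta_t&\text{if }t\notin c(S).\end{cases}$$
*Then*
$$C_S=\bar B_S\otimes\Lambda[\zeta,\ \eta_t:t\ne s],\qquad\text{where }\bar B_S=B_S/(Y_i:i\in I).$$
*The ring $\bar B_S$ is free over $R$. A basis consists of the squarefree monomials in the $y_p$, where $p$ runs over the positions of colour $s$ in $S$ other than the last.*

*Proof.* Let $P=R[y_p:p\in S]$. Call a sequence in $P$ indexed by $S$ *triangular* if its $p$-th term is, up to sign, monic in $y_p$ and involves no later variable. Adjoining the variables one at a time shows that such a sequence is regular, and that its quotient is free over $R$ with the evident monomial basis.

The sequence $(f_p)$ is triangular. So $C_S$ is the homology of the Koszul algebra $P\otimes\Lambda[\xi_p,\theta_i]$ with $\delta\xi_p=f_p$ and $\delta\theta_i=Y_i$, through the quasi-isomorphism $\xi_p\mapsto0$.

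Make the following invertible change of exterior generators. For $m\in S$ of colour $t\ne s$, replace $\xi_m$ by $\eta_t-\xi_m$. For the last position $q\in S$ of colour $s$, replace $\xi_q$ by $\zeta-\sum_{p\in S}\xi_p$. The new generators are cycles, by $Y_t=y_m$ and by (4). So are the $\theta_t$ with $t\notin c(S)$.

The differentials of the remaining generators are $Y_{c(p)}$ for each $p\in S$ that is last of its colour, and $f_p$ for every other $p\in S$. This sequence is again triangular. The homology is therefore its quotient ring tensored with the exterior algebra on the cycles just listed. Those cycles map to $\zeta$ and the $\eta_t$. The quotient ring has the stated basis, and it equals $\bar B_S$ because it is the homology in exterior degree zero. ∎

Setting all $y_p$ to zero defines algebra maps
$$\pi:C_S\to C_\varnothing=R\otimes\Lambda[\theta_i:i\in I].$$
Let $D_S\subseteq C_\varnothing$ be the $R$-subalgebra generated by $\alpha_i\theta_i$ for $i\in c(S)$ and $\theta_i$ for $i\notin c(S)$. It is the exterior algebra over $R$ on these generators.

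In Lemma 1, $\pi(\eta_t)$ is the generator of $D_S$ with index $t$, and $\pi(\zeta)=\sum_i\alpha_i\theta_i$. So $\pi$ maps $R\otimes\Lambda[\zeta,\eta_t]$ isomorphically onto $D_S$. For nonempty tame $S$ we conclude that
$$\pi(C_S)=D_S,\qquad \ker(\pi|_{C_S})=\bar B_S^+\otimes\Lambda[\zeta,\ \eta_t:t\ne s],\tag{5}$$
where $\bar B_S^+$ is the $R$-span of the nonconstant basis monomials.

For arbitrary $S$, the map $\pi$ factors through $C_{S'}$, where $S'\subseteq S$ contains each colour of $S$ once. Hence $\pi(C_S)\subseteq D_{S'}=D_S$. We obtain a chain map
$$\pi:C\to D,\qquad D_j=\bigoplus_{|S|=j}D_S,$$
where the differential of $D$ is the alternating sum of the inclusions $D_S\subseteq D_{S\setminus m}$.

**Lemma 2.** *The complex $D$ is a free resolution of the $R$-module $\Bbbk\Theta\cong\Bbbk$.*

*Proof.* Let $\mu$ be a monomial in the $\alpha_i$ and $\theta_i$. Call a colour $i$ *bad* if $\mu$ contains $\theta_i$ but not $\alpha_i$. Then $\mu\in D_S$ exactly when no position in $S$ has a bad colour.

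As a complex of vector spaces, $D$ is thus a direct sum over all $\mu$. The summand for $\mu$ is the augmented chain complex of the simplex whose vertices are the positions with a colour that is not bad. It is acyclic unless there are no such positions. Since every colour occurs in $\beta$, this happens only for $\mu=\Theta$, which contributes $\Bbbk$ in degree $0$. ∎

## 4. Positive braids

Let $N=\ker\pi=\bigoplus_SN_S$ and $D'=\pi(C)$. By (5), $N_0=N_1=0$ and $D'_j=D_j$ for $j\le3$. In particular $H_j(D')=H_j(D)$ for $j\le2$. Lemma 2 and the long exact sequence of $0\to N\to C\to D'\to0$ give
$$H_0(C)=\Bbbk\Theta,\qquad H_1(C)=0,\qquad H_2(C)=\operatorname{coker}\big(H_3(D')\to N_2/dN_3\big).$$
This proves the first two formulas in (a).

By Lemma 2, every $3$-cycle of $D'$ is $dx$ for some $x\in D_4$. Therefore
$$H_2(C)=\operatorname{coker}\big(\kappa:D_4\to N_2/dN_3\big),\tag{6}$$
where $\kappa(x)=[dz]$ for any $z\in C_3$ with $\pi z=dx$. The map $\kappa$ vanishes on $\pi(C_4)$, since for $x=\pi\tilde x$ we may take $z=d\tilde x$. We now read off this presentation.

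### Pairs

By (5), $N_e=0$ for a pair $e$ with two different colours. Let $e=\{p<q\}$ have a single colour $s$. In $\bar B_e$ put $y_e=y_p=-y_q$, so that $y_e^2=\alpha_sy_e$. Then
$$N_e=R\,y_e\otimes\Lambda[\zeta,\ \theta_t:t\ne s].$$
Put $g_e=y_e\Theta_s$, where $\Theta_s=\pm\prod_{t\ne s}\theta_t$ has its sign fixed by $\theta_s\Theta_s=\Theta$. The element $g_e$ has bidegree $(1,0)$, and $\zeta g_e$ has bidegree $(0,4)$.

### Triples with two colours

Triples with three colours have $N_S=0$. Let $S=e\cup\{m\}$, with $e$ as above and $c(m)=t\ne s$. Then
$$N_S=R\,y_p\otimes\Lambda[\zeta,\ \eta_t,\ \theta_u:u\ne s,t].$$
On $N_S$ we have $d=\pm\partial_m$, since $N$ vanishes on the other two faces. The map $\partial_m$ sends $y_p$ to $y_e$ and fixes $\zeta$ and the $\theta_u$. The formula for $L_m$, with $y_p+y_q=0$, gives
$$\partial_m\eta_t=\big(\alpha_t+\epsilon(e,m)\,y_e\big)\theta_t,\qquad \epsilon(e,m)=\begin{cases}-a_{st}&\text{if }p<m<q,\\0&\text{otherwise.}\end{cases}\tag{7}$$
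Hence $\partial_m(y_p\eta_t)=(\alpha_t+\epsilon(e,m)\alpha_s)\,y_e\theta_t$. So $dN_S$ is spanned by the basis monomials of $N_e$ that omit $\theta_t$, together with $\alpha_t+\epsilon(e,m)\alpha_s$ times those that contain $\theta_t$.

Every colour $t\ne s$ occurs at some position $m$. These triples therefore kill all basis monomials of $N_e$ except $g_e$ and $\zeta g_e$. On each of these two they impose exactly the relations
$$\alpha_{c(m)}+\epsilon(e,m)\,\alpha_s=0\qquad\text{for all }m\text{ with }c(m)\ne s.\tag{8}$$

### Triples with one colour

Let $S=\{p<m<q\}$ have colour $s$. Then $N_S$ is free over $R\otimes\Lambda[\zeta,\theta_t:t\ne s]$ on $y_p$, $y_m$ and $y_py_m$. The map $d=\partial_p-\partial_m+\partial_q$ is linear over this algebra, and
$$dy_p=y_{\{p,m\}}-y_{\{p,q\}},\qquad dy_m=y_{\{m,q\}}-y_{\{p,m\}},\qquad d(y_py_m)=-\alpha_s\,y_{\{p,m\}}.$$
So if $s$ occurs at least three times, these triples identify all the $g_e$ of colour $s$ and impose $\alpha_sg_e=0$. They do the same to the $\zeta g_e$.

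For any repeated colour $s$, write $g_s$ for the common class of the $g_e$ of that colour. We have shown that
$$N_2/dN_3=\bigoplus_{s\text{ repeated}}\big((R/J_s)\,g_s\oplus(R/J_s)\,\zeta g_s\big),\tag{9}$$
where the ideals $J_s$ are as follows.

* If $s$ occurs at least three times, then $\alpha_s\in J_s$. By (8), $R/J_s=\Bbbk$.
* If $s$ occurs twice and is linked to some $t$, then $t$ occurs both between and outside the two positions of $s$. By (8), $J_s$ contains $\alpha_t-a_{st}\alpha_s$ and $\alpha_t$. So $\alpha_s\in J_s$, and again $R/J_s=\Bbbk$.
* Otherwise $\{s\}$ is a Hopf block. Then $\epsilon(e,m)=\epsilon_{c(m)}$ for all $m\notin e$, and $R/J_s=M_{\{s\}}$.

### Quadruples

If a quadruple $U$ is tame, then $D_U=\pi(C_U)$ and $\kappa(D_U)=0$. Otherwise $U=e\cup e'$, where $e=\{p<q\}$ has colour $s$ and $e'=\{p'<q'\}$ has colour $t\ne s$. We may assume $p<p'$.

Let $\Gamma=R\otimes\Lambda[\zeta,\theta_u:u\ne s,t]$. Its elements define classes in $C_S$ for all $S\subseteq U$, and multiplication by them commutes with $d$. Since $\pi(\zeta)=\sum_i\alpha_i\theta_i$, we have
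$$D_U=\pi(\Gamma)+x\,\pi(\Gamma),\qquad x=\alpha_t\theta_t.$$
The map $\kappa$ kills $\pi(\Gamma)$. If $z$ lifts $dx$, then $\kappa(x\,\pi(\gamma))=[(dz)\gamma]$ for $\gamma\in\Gamma$. So it suffices to compute one element $dz$.

On each triple $S\subset U$, lift $\alpha_t\theta_t$ to
$$z_S=\begin{cases}\eta_t&\text{if }S\supset e,\\ \zeta-\sum_{u\ne s,t}\alpha_u\theta_u-\eta_s&\text{if }S\supset e',\end{cases}$$
and let $z$ be the alternating sum of the $z_S$. Since $dz\in N_2$, it has components only at $e$ and $e'$. The two routes from $U$ to either pair have opposite signs. By (7), the two components are therefore
$$\pm\big(\epsilon(e,p')-\epsilon(e,q')\big)\,y_e\theta_t\qquad\text{and}\qquad\pm\big(\epsilon(e',q)-\epsilon(e',p)\big)\,y_{e'}\theta_s.$$
Both vanish unless $a_{st}\ne0$ and $p<p'<q<q'$, that is, unless $U$ exhibits $s$ and $t$ as linked. In that case $z=z_{U\setminus p}-z_{U\setminus p'}+z_{U\setminus q}-z_{U\setminus q'}$, and
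$$dz=(\partial_{p'}\eta_t-\partial_{q'}\eta_t)+(\partial_q\eta_s-\partial_p\eta_s)=-a_{st}\,(y_e\theta_t+y_{e'}\theta_s).$$

If a monomial $\gamma\in\Gamma$ omits some $\theta_u$ with $u\neq s,t$, then $(dz)\gamma$ is zero in (9). The remaining monomials are $\omega$ and $\omega\zeta$, where $\omega=\pm\prod_{u\ne s,t}\theta_u$ satisfies $\theta_s\theta_t\omega=\Theta$. We have $\theta_t\omega=\Theta_s$ and $\theta_s\omega=-\Theta_t$. So $U$ imposes exactly the relations
$$g_s=g_t,\qquad\zeta g_s=\zeta g_t.$$

By (6), $H_2(C)$ is obtained from (9) by identifying the generators of linked colours. Hence
$$H_2(C)=\bigoplus_b\big(M_b\,\zeta g_b\oplus M_b\,g_b\big)=M(-4)\oplus\mathsf A\,M.$$
Shifting by $(\ell)$ completes the proof of (a). ∎

## 5. Negative braids

By (3), the term of $F_{\beta^\vee}$ in degree $-\ell+j$ is $\bigoplus_{|S|=j}B_S^*(-\ell)$. Pairing complementary monomials in the $\theta_i$ identifies the Koszul complex of $B_S^*$ with $K_S^*(2r)$, naturally in $S$. Under this identification, Hochschild degree $a$ is dual to Hochschild degree $r-a$.

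For $|S|\le3$, the complex $K_S$ is a bounded complex of free $R$-modules with free homology, by Lemma 1. It therefore splits, and the natural map $H(K_S^*)\to C_S^*$ is an isomorphism. Thus
$$\mathcal H^{-\ell+j}(\beta^\vee)=H^j(C^*)(2r-\ell)\qquad(j\le2),\tag{10}$$
where the dual of the part of $C$ with $A=a$ is placed in degree $A=r-a$.

Discard all terms with $|S|>3$, which does not affect $H^j$ for $j\le2$. Then $0\to N\to C\to D\to0$ is an exact sequence of complexes of free modules, so
$$0\to D^*\to C^*\to N^*\to0$$
is exact too.

By Lemma 2, $H^j(D^*)=\mathrm{Ext}_R^j(\Bbbk,R)$ for $j\le2$. This is $\mathsf A^r\Bbbk(2r)$ if $j=r$, and zero otherwise. Since $N_0=N_1=0$, we also have
$$H^0(N^*)=H^1(N^*)=0,\qquad H^2(N^*)=\mathrm{Hom}_R(N_2/dN_3,R).$$

By (9), the last group vanishes unless some $J_s$ is zero. That requires $s$ to occur exactly twice and no other colour to occur, so $\beta=\sigma_s^2$. For every other word, $H^j(C^*)=H^j(D^*)$ for $j\le2$, and (10) gives (b).

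If $\beta=\sigma_s^2$, the same conclusion holds for $j\le1$. In this case there are no terms in degree $3$, and $H^2(D^*)=0$ because $r=1$. So
$$H^2(C^*)=N_2^*=(R\,g_s\oplus R\,\zeta g_s)^*=R\oplus\mathsf A\,R(4).$$
Here $2r-\ell=0$, so (10) gives the remaining case of (b). ∎

## 6. Two remarks

**The characteristic.** If the characteristic divides $n$, the Cartan matrix is singular, so some nonzero linear form is fixed by every $s_i$. Its left and right actions agree on every $B_S$. The homology then has an exterior algebra on one generator as a tensor factor, and it cannot be one-dimensional in any $T$-degree. So the first formula in (a) fails for words containing every generator, and our hypothesis on $\Bbbk$ cannot be weakened.

**Other Coxeter groups.** The proof uses only that $(a_{ij})$ is symmetric and invertible with $a_{ii}=2$. The theorem therefore holds as stated for words in the Artin generators of any finite Coxeter group, with $\Bbbk=\mathbb R$ and $a_{ij}=-2\cos(\pi/m_{ij})$.
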